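\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Symmetry breaking for convex hinged plates]{Symmetry breaking and non-uniqueness for the hinged composite plate problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the densities that minimize the fundamental tone of a hinged Kirchhoff--Love plate. For every Poisson ratio and every contrast above an explicit threshold, we construct symmetric, analytic, uniformly convex planar plates with arbitrarily many optimal densities, none of them symmetric. Symmetry also breaks on long rectangles with rounded corners, and for Poisson ratios near $-1$ the heavy region of a convex plate can be disconnected. For Navier boundary conditions, on the contrary, symmetry holds on every symmetric convex domain, in any dimension.
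\end{abstract}

\maketitle

\section{Introduction}

The composite plate problem asks how to distribute materials with equal elastic constants and different densities in a plate of given shape and mass, so as to minimize its fundamental tone. It is the fourth order version of the composite membrane problem of Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{CGIKO}. On a convex domain one expects that the optimal design inherits the symmetries of the domain, that it is unique, and that the heavy material fills a convex set. For membranes, \cite{CGIKO} proves the first property and conjectures the other two. We show that for hinged plates all three fail, already in the plane.

Let $\Omega\subset\R^2$ be a bounded convex domain and $\HH(\Omega):=H^2(\Omega)\cap H^1_0(\Omega)$. The bending energy of a plate with Poisson ratio $\sigma\in(-1,1)$ is
\[
\En(u):=\int_\Omega\big[\sigma(\Delta u)^2+(1-\sigma)|D^2u|^2\big].
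\]
Given $0<h<H$ and $0<A<|\Omega|$, the admissible densities form the set
\[
\mathrm P:=\Big\{\rho:\ h\le\rho\le H,\ \int_\Omega(\rho-h)=(H-h)A\Big\},
\]
so that $A$ is the area available for the heavy material. The \emph{hinged composite plate problem} is
\begin{equation}\label{Comp}
\Theta(\Omega):=\inf_{\rho\in\mathrm P}\ \inf_{u\in\HH(\Omega)\setminus\{0\}}\frac{\En(u)}{\int_\Omega\rho u^2}.
\end{equation}
A minimizer $(u,\rho)$ is an \emph{optimal pair}. If $\kappa$ and $\nu$ denote the curvature and the outer normal of $\partial\Omega$, it solves
\[
\Delta^2u=\Theta\rho u\ \text{ in }\Omega,\qquad u=\Delta u-(1-\sigma)\kappa u_\nu=0\ \text{ on }\partial\Omega.
\]
One may take $u>0$, and then (Lemma \ref{pos})
\begin{equation}\label{rho}
\rho=h+(H-h)\chi_E,\qquad E=\{u>t\},\qquad |E|=A
\end{equation}
for some $t>0$. We call $E$ the \emph{heavy region}.

The limiting value $\sigma=1$ gives the Navier problem, with $\En(u)=\int(\Delta u)^2$, which makes sense in every dimension. It is the usual simplified model of a hinged plate, and it is exact for polygons. In this setting \eqref{Comp} was studied by Anedda, Cuccu and Porru \cite{ACP} and by Colasuonno and Vecchi \cite{CV1,CV2}. The optimal pair in a ball is unique and radial \cite{CV1}. In \cite{CV2} moving planes give reflection symmetry on $C^4$ domains, under a geometric condition that rules out flat sides orthogonal to the axis of symmetry. For general convex domains, \cite[Section 5]{CV2} obtains symmetry only if $E$ is already known to be symmetric and convex in the relevant direction, and raises the question of the convexity of $E$. Numerical evidence of symmetry breaking on annuli is given in \cite{KK}. Rectangular plates with two free edges are considered in \cite{BF}.

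Our main result is the following.

\begin{theorem}\label{Main1}
Let $\sigma\in(-1,1)$, $A>0$, $N\ge2$, and assume that
\begin{equation}\label{contrast}
\frac Hh>\Big(\frac{3-2\sigma}{2-2\sigma}\Big)^2.
\end{equation}
There is a bounded convex domain $\Omega\subset\R^2$, symmetric with respect to both axes and with analytic boundary of positive curvature, such that
\begin{itemize}
\item[(i)] there are $2N$ optimal pairs with pairwise disjoint heavy regions;
\item[(ii)] the heavy region of every optimal pair lies on one side of $\{x_1=0\}$.
\end{itemize}
\end{theorem}

For $\sigma=0.3$ condition \eqref{contrast} holds when $H\ge3h$. It holds in the whole physical range $\sigma\le1/2$ when $H>4h$. At higher contrast, symmetry breaks on familiar shapes such as stadiums and rectangles with rounded corners.

\begin{theorem}\label{Main2}
Let $\sigma\in(-1,1)$ and $A>0$. Let $K\subset\R^2$ be a bounded convex $C^{1,1}$ domain, symmetric with respect to $\{x_1=0\}$, and put $\Omega_L:=K+[-L,L]e_1$. There is $\gamma=\gamma(\sigma,K,A)$ with the following property. If $H/h\ge\gamma$, then for some $R>0$ and all large $L$, every optimal heavy region in $\Omega_L$ is contained in $\{x_1>L-R\}$ or in $\{x_1<R-L\}$.
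\end{theorem}

For sufficiently negative Poisson ratios the heavy region need not be convex, or even connected.

\begin{theorem}\label{Main3}
Let $\sigma\in(-1,-4/5]$, $A>0$, and let $\Omega_L=B_1+[-L,L]e_1$ be a stadium. For every large $L$ there is $\gamma_L>1$ such that, if $1<H/h<\gamma_L$, every optimal heavy region is disconnected.
\end{theorem}

The loss of symmetry is entirely due to the curvature term in the boundary condition. When this term is absent, the extra hypotheses in \cite{CV2} can be dropped.

\begin{theorem}\label{Main4}
Let $\sigma=1$. Let $\Omega\subset\R^n$ be a bounded domain, convex or of class $C^{1,1}$, whose nonempty sections by lines parallel to $e_1$ are intervals centred on $\{x_1=0\}$. Then every optimal pair is even in $x_1$, and $\partial_1u<0$ in $\Omega\cap\{x_1>0\}$. The same holds for all $\sigma\in(-1,1)$ if $\Omega$ is a convex polygon symmetric with respect to $\{x_1=0\}$.
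\end{theorem}

Thus, among $\sigma\in(-1,1]$, reflection symmetry is preserved on all smooth convex plates if and only if $\sigma=1$. The domains of Theorem \ref{Main1} are limits of symmetric convex polygons, so we also obtain a version of the Babu\v ska paradox \cite{GGS} for optimal design.

We briefly explain the mechanism. On an infinite strip the optimal heavy region is bounded and can be translated freely. Narrowing the strip at a large distance raises the eigenvalue, but the curvature so created lowers it. When the eigenfunction decays fast enough the second effect wins, and a convex bend \emph{attracts} the heavy material. A sequence of bends of increasing strength produces many wells, and a topological argument makes their depths exactly equal. No uniqueness or nondegeneracy in the strip is needed.

Several tools are adaptations of known ones. Lemma \ref{conc} is a concentration--compactness argument in the sense of Lions \cite{Lions}. Formula \eqref{Hadamard} is of Hadamard type, compare \cite{BL}. Theorem \ref{Main3} rests on a trapped mode; for trapped modes in locally perturbed Kirchhoff strips see \cite{BN}. Theorem \ref{Main4} uses polarization \cite{BS}, which was applied to composite plates in \cite{CV1,BF}.

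We do not settle uniqueness or convexity for the Navier problem, nor the membrane conjecture of \cite{CGIKO}. We also do not claim that \eqref{contrast} or the bound $-4/5$ is sharp.

Section \ref{Sec2} collects background material. Section \ref{Sec3} treats the strip and the domains close to it. Theorems \ref{Main1}--\ref{Main3} are proved in Section \ref{Sec4}. Theorem \ref{Main4} is proved in Section \ref{Sec5}, which depends only on Section \ref{Sec2}.

\section{Notation and background}\label{Sec2}

\noindent{\bf Notation.} Until Section \ref{Sec5}, points of the plane are written $(x,y)$. We denote by $\|\cdot\|$ the $L^2$ norm and put
\[
S_\beta:=\R\times(-\beta\pi/2,\beta\pi/2),\qquad S:=S_1.
\]
A \emph{plate} is a bounded convex planar domain which is $C^{1,1}$ or a polygon. Functions are extended by zero when uniform norms are taken.

Increasing $\rho$ lowers the quotient in \eqref{Comp}, so we may replace the constraint by $\int(\rho-h)\le(H-h)A$. We use the same definition on unbounded domains. Problem \eqref{Comp} is invariant under dilations, provided $A$ is scaled accordingly.

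\medskip
\noindent{\bf The energy.} On a plate one has
\begin{equation}\label{energy}
\En(w)=\|\Delta w\|^2-(1-\sigma)\int_{\partial\Omega}\kappa w_\nu^2,\qquad w\in\HH(\Omega),
\end{equation}
with no boundary term for polygons \cite[Sections 3.1.1 and 4.3.1]{Grisvard}. On bounded domains of $\R^n$ that are convex or $C^{1,1}$, the map $-\Delta:\HH(\Omega)\to L^2(\Omega)$ is an isomorphism \cite[Chapters 2 and 3]{Grisvard}. We call its inverse $G_\Omega$. By localization, both facts extend to strips and to half-strips closed by a convex $C^{1,1}$ cap.

If in addition $\Omega\subset S$, then, with a universal constant $C$,
\begin{equation}\label{norms}
\begin{gathered}
\En(w)\ge\tfrac{1+\sigma}2\|\Delta w\|^2,\qquad\|w\|\le\|\Delta w\|,\\
\|w\|_{H^2(\Omega)}+\|w\|_{C^{1/2}(\R^2)}\le C\|\Delta w\|.
\end{gathered}
\end{equation}
The first bound follows from $2|D^2w|^2\ge(\Delta w)^2$. The Poincar\'e inequality in $y$ gives $\|w\|\le\|\nabla w\|\le\|\Delta w\|$, and \eqref{energy} with $\sigma=0$ gives $\|D^2w\|\le\|\Delta w\|$. Next, $|w|\le G_S(|\Delta w|\chi_\Omega)\le C\|\Delta w\|$. Finally, integration by parts yields $\|\nabla w\|_{L^4}^2\le C\|w\|_\infty\|D^2w\|$, and Morrey's inequality applies.

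\medskip
\noindent{\bf Positivity.} The next lemma is standard, compare \cite{CV1,GGS,PS}.

\begin{lemma}\label{pos}
Let $\Omega$ be a plate, or let $\sigma=1$ and $\Omega\subset\R^n$ be a bounded domain, convex or $C^{1,1}$. Then optimal pairs exist. Up to the sign of $u$, each of them satisfies $u>0$, $-\Delta u\ge0$ and \eqref{rho}, and the level sets of $u$ are null. Optimal pairs in $S$ have the same properties.
\end{lemma}

\begin{proof}
On bounded domains, existence follows from weak compactness of $u$ in $H^2$ and weak-$*$ compactness of $\rho$.

Given an optimal pair, put $w:=G_\Omega|\Delta u|$. The functions $w\pm u$ are nonnegative and superharmonic. Hence $w\ge|u|$ and $|w_\nu|\ge|u_\nu|$, so $\En(w)\le\En(u)$. Optimality forces $w=|u|$. Each of $w\pm u$ is positive or identically zero, so $u=\pm w$. Take $u=w$. Then $u\in H^4_{\rm loc}$ and $\Delta^2u=\Theta\rho u>0$, while $\Delta^2u=0$ a.e.\ on any level set. So level sets are null. Since $\rho$ maximizes $\int\rho u^2$, \eqref{rho} follows.
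\end{proof}

Unless otherwise stated, optimal pairs are normalized by $u>0$ and $\int\rho u^2=1$.

\medskip
\noindent{\bf Localization.} For an optimal pair put $Q(w):=\En(w)-\Theta\int\rho w^2$. Let $g=g(x)$ take values in $[0,1]$, with $g',g''$ supported in a set $J$ and bounded by $\delta$. Testing the equation with $g^2u$ gives $Q(gu)=\En(gu)-\En(u,g^2u)$, where $\En(\cdot,\cdot)$ is the bilinear form of $\En$. The terms containing no derivative of $g$ cancel, and therefore
\begin{equation}\label{loc}
Q(gu)\le C(\delta+\delta^2)\|u\|^2_{H^2(\Omega\cap\{x\in J\})}.
\end{equation}

\section{Some preliminary lemmas}\label{Sec3}

Fix $\sigma\in(-1,1)$, $h$, $H$ and $A$. Write $\Theta_S:=\Theta(S)$ and $a:=h\Theta_S$. Take the test function $f(\pi x/A)\cos y$, with a fixed $f\in C^\infty_c(0,1)$, and $\rho=H$ on its support. This gives
\begin{equation}\label{abound}
0<a\le\frac hH\big(1+CA^{-2}+CA^{-4}\big).
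\end{equation}
Let $\OO$ be the set of functions $U$ that belong to a normalized optimal pair in $S$ and attain their maximum on $\{x=0\}$.

In the first two lemmas, each $\Omega_j\subset S$ is a plate or $S$ itself, and $\operatorname{diam}\Omega_j\to\infty$. For a positive $u_j\in\HH(\Omega_j)$, we denote by $s_j$ the abscissa of a maximum point and put $\hat u_j(x,y):=u_j(x+s_j,y)$.

\begin{lemma}\label{spread}
Let $u_j\in\HH(\Omega_j)$ be positive, superharmonic and bounded in $H^2$, with $\max u_j\ge c>0$. There are $t_0>0$ and a bounded set $F$ with $|F|=2A$ such that, along a subsequence, $\hat u_j\ge t_0$ on $F$.
\end{lemma}

\begin{proof}
By \eqref{norms}, along a subsequence $\hat u_j\to u$ locally uniformly, and $\hat u_j\ge c/2$ on a fixed disc $B$. The convex sets $\Omega_j-s_je_1\subset S$ contain $B$ and, say, points whose abscissas tend to $+\infty$. So they eventually contain every compact subset of $B+[0,\infty)e_1$. On this set $u$ is superharmonic, nonnegative and nonzero, hence positive. Any compact subset of area $2A$ serves as $F$.
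\end{proof}

\begin{lemma}\label{conc}
Let $(u_j,\rho_j)$ be optimal in $\Omega_j$, with heavy region $E_j$. Put $\Theta_j:=\Theta(\Omega_j)$. Assume that $\limsup\Theta_j\le\Theta_S$ and that, for some $c>0$,
\begin{equation}\label{gap}
\En(w)-h\Theta_j\|w\|^2\ge c\|w\|^2_{H^2}\qquad\text{for all }w\in\HH(\Omega_j).
\end{equation}
Then the following hold along a subsequence.
\begin{itemize}
\item[(a)] There are $R,C,c'>0$ such that $E_j\subset\{|x-s_j|\le R\}$ and
\[
\|u_j\|_{H^2(\Omega_j\cap\{|x-s_j|>r\})}\le Ce^{-c'r}\qquad\text{for all }r>0.
\]
\item[(b)] If $\Omega_j-s_je_1$ converges locally to $S_\beta$, then $\beta=1$, $\Theta_j\to\Theta_S$, and $\hat u_j$ converges uniformly to some $U\in\OO$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $s_j=0$. By \eqref{norms}, $\Theta_j\ge(1+\sigma)/(2H)$ and $u_j$ is bounded in $H^2$ and in $L^\infty$. Taking $w=u_j$ in \eqref{gap} gives $\Theta_j(H-h)\int_{E_j}u_j^2\ge c/H$. So $\max u_j$ is bounded below and Lemma \ref{spread} applies. In particular, the levels $t_j$ in \eqref{rho} satisfy $t_j\ge t_0$.

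(a) Let $g_r(x)=g(x/r)$ be a cutoff equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge2r$. Take $r\ge1$ so large that $F\subset\{|x|<r\}$, and put $m_j:=|E_j\cap\{|x|>2r\}|$. Since $|F\setminus E_j|\ge A$, we can move this part of the heavy material into $F\setminus E_j$. Testing \eqref{Comp} with the new density and with $g_ru_j$, we find by \eqref{loc}
\[
\Theta_j(H-h)t_0^2\,m_j\le Q_j(g_ru_j)\le C/r.
\]
Now apply \eqref{gap} and \eqref{loc} to $w=(1-g_{2r})u_j$:
\[
c\|w\|^2_{H^2}\le Q_j(w)+\Theta_j(H-h)\|u_j\|_\infty^2m_j\le C/r.
\]
For a large fixed $r$ this implies $\|w\|_\infty<t_0$. Hence $E_j\subset\{|x|\le R\}$ with $R=4r$.

Let $T(r):=\|u_j\|^2_{H^2(\{|x|>r\})}$. For $r\ge R$, take a cutoff that vanishes for $|x|\le r$ and equals $1$ for $|x|\ge r+1$. Then \eqref{gap} and \eqref{loc} give
\begin{equation}\label{hole}
cT(r+1)\le C\big(T(r)-T(r+1)\big),
\end{equation}
and exponential decay follows by iteration.

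(b) By (a) and \eqref{norms}, $u_j\to u$ uniformly and in $L^2$, with $u\in\HH(S_\beta)$. Also $h+(H-h)\chi_{E_j}$ converges weakly-$*$ to a density $\rho$ admissible in $S$, and $\int\rho u^2=1$. The integrand of $\En$ is a positive quadratic form. So lower semicontinuity and \eqref{energy} give $\int_{S_\beta}(\Delta u)^2\le\liminf\Theta_j$. The function $W:=G_S(|\Delta u|\chi_{S_\beta})$ is positive in $S$, and $W\ge u$. Thus
\[
\Theta_S\le\Theta_S\int_S\rho W^2\le\|\Delta W\|^2\le\liminf\Theta_j\le\Theta_S.
\]
Equality holds throughout. Hence $W=u$, $\beta=1$ and $u\in\OO$.
\end{proof}

For the rest of this section we assume $a<1$ and put
\[
k:=(1-\sqrt a)^{1/2}\in(0,1).
\]

\begin{lemma}\label{strip}
The set $\OO$ is nonempty and compact in $H^2(S)$. For $U\in\OO$ and $v:=-\Delta U$,
\begin{equation}\label{bdry}
0<-U_\nu\le Ce^{-k|x|},\qquad0<-v_\nu\le Ce^{-k|x|}\qquad\text{on }\partial S,
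\end{equation}
with $C$ independent of $U$. Moreover, for some $c_U>0$,
\begin{equation}\label{tail}
U=c_Ue^{-kx}\cos y+O(e^{-x})\qquad\text{as }x\to+\infty.
\end{equation}
This expansion may be differentiated, and an analogous one holds at $-\infty$.
\end{lemma}

\begin{proof}
Let $\Omega_j=S\cap\{|x|<j\}$. Truncating test functions shows that $\limsup\Theta_j\le\Theta_S$. Condition \eqref{gap} holds because $\En(w)=\|\Delta w\|^2\ge\|w\|^2$ and $a<1$. By Theorem \ref{Main4}, $s_j=0$. So Lemma \ref{conc}(b) gives $\OO\ne\emptyset$. The same lemma with $\Omega_j=S$ shows that the heavy regions of the elements of $\OO$ lie in a fixed set $\{|x|\le R\}$, and that $\OO$ is compact for uniform convergence. As $\|\Delta U\|^2=\Theta_S$ on $\OO$, the convergence is also strong in $H^2$.

The equation reads $v=\Theta_SG_S(\rho U)$. Hence $U\in H^4(S)$, and $U,v$ are positive and uniformly bounded in $C^1(\overline S)$. Hopf's lemma gives the signs in \eqref{bdry}. For $x>R$, the functions $z_\pm:=v\pm\sqrt a\,U$ solve $-\Delta z_\pm=\pm\sqrt a\,z_\pm$, vanish on $\partial S$ and are uniformly bounded in $H^2$. Therefore
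\[
z_\pm=\sum_{n\ge1}c_n^\pm\,e^{-(n^2\mp\sqrt a)^{1/2}x}\sin n(y+\pi/2).
\]
Here $c_1^+>0$ because $z_+>0$. This term decays at rate $k$, and all the others at rates larger than $1$. This proves \eqref{tail} and the upper bounds in \eqref{bdry}.
\end{proof}

By compactness there are $t_*,R_0>0$ such that every $U\in\OO$ satisfies $|\{U>2t_*\}|>A$, and $U<t_*/2$ for $|x|>R_0$. In the situation of Lemma \ref{conc}(b) we thus have
\begin{equation}\label{R0}
E_j\subset\{|x-s_j|\le R_0\}\qquad\text{for large }j,
\end{equation}
where $R_0$ does not depend on the sequence of domains.

We next bend the sides of the strip. Let $V\in C^\infty(\R)$ satisfy
\begin{equation}\label{V}
V''>0,\qquad C_1^{-1}\le\frac{V(x)}{1+|x|}\le C_1,\qquad|V'|+|V''|+|V'''|\le C_1.
\end{equation}
For small $\ep>0$, the set
\[
\Omega_{\ep,V}:=\{(2y/\pi)^2+2\ep V(x)<1\}\subset S
\]
is a smooth plate with positive curvature. Its half-width is $\frac\pi2b(x)$, where $b:=\sqrt{1-2\ep V}$. The first variation of the energy will be the quadratic form
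\begin{gather*}
\BB_V(w):=2\int_S\Delta w\,\mathcal L_Vw-\frac\pi2(1-\sigma)\int_{\partial S}V''w_\nu^2,\\
\mathcal L_Vw:=2V(w_{yy}-w_{xx})+2yV'w_{xy}-V'w_x+yV''w_y.
\end{gather*}

\begin{lemma}\label{variation}
Let $s\in\R$, let $\delta:=\ep(1+|s|)$ be small, and put
\[
\Psi(x,y):=\Big(\int_s^xb,\ \frac y{b(x)}\Big).
\]
Then $\Psi$ preserves area. If $w\in\HH(S)$ is supported in $\{|x|\le\delta^{-1/4}\}$, then $w\circ\Psi\in\HH(\Omega_{\ep,V})$ and
\begin{equation}\label{expansion}
\En(w\circ\Psi)=\|\Delta w\|^2+\ep\BB_{V(\cdot+s)}(w)+O(\delta^{3/2})\|w\|^2_{H^2},
\end{equation}
with a constant depending only on $C_1$. Moreover, if $U\in\OO$, $v=-\Delta U$, and $V$ is any smooth function with $V',V''$ bounded, then
\begin{equation}\label{Hadamard}
\BB_V(U)=\frac\pi2\int_{\partial S}\big[2VU_\nu v_\nu-(1-\sigma)V''U_\nu^2\big].
\end{equation}
\end{lemma}

\begin{proof}
The Jacobian of $\Psi$ is $1$. On $\{|x-s|\le2\delta^{-1/4}\}$ we have $\ep V\le C\delta^{3/4}$, so this set contains the support of $w\circ\Psi$. There $b=1-\ep V+O(\delta^{3/2})$ in $C^2$, and $\Psi(x,y)=(x-s,y)+O(\delta^{1/2})$. By the chain rule,
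\[
\Delta(w\circ\Psi)=b^2w_{xx}+\Big(\frac1{b^2}+\frac{y^2b'^2}{b^4}\Big)w_{yy}-\frac{2yb'}bw_{xy}+b'w_x+y\Big(\frac1b\Big)''w_y.
\]
In the variables of $S$, the coefficients differ from those of $\Delta+\ep\mathcal L_{V(\cdot+s)}$ by $O(\delta^{3/2})$. On the boundary $\kappa=\frac\pi2\ep V''+O(\delta^{3/2})$, while normal derivatives and arc length change by factors $1+O(\delta^{3/4})$. Now \eqref{energy} gives \eqref{expansion}.

For \eqref{Hadamard}, consider the divergence free field $X:=(-\int_0^xV,\,yV)$ and put $Z:=X\cdot\nabla U$. Then $\mathcal L_VU=\Delta Z+X\cdot\nabla v$, and $Z=\frac\pi2VU_\nu$ on $\partial S$. All the integrands below decay exponentially. Since $v=0$ on $\partial S$, we have $\int_SvX\cdot\nabla v=0$, and Green's formula yields
\[
\int_S\Delta U\,\mathcal L_VU=-\int_Sv\Delta Z=\Theta_S\int_S\rho UZ+\frac\pi2\int_{\partial S}VU_\nu v_\nu.
\]
By \eqref{rho}, $\rho UZ=\operatorname{div}(f(U)X)$ with $2f(U)=hU^2+(H-h)(U^2-t^2)_+$. So the first term on the right vanishes.
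\end{proof}

The position of the heavy region is governed by
\[
\FF_V(U,s):=\BB_{V(\cdot+s)}(U),\qquad(U,s)\in\OO\times\R.
\]
Put $I(U):=\BB_1(U)=\pi\int_{\partial S}U_\nu v_\nu$. By Lemma \ref{strip}, there are constants such that $0<I_-\le I(U)\le I_+$ on $\OO$.

\begin{lemma}\label{select}
Let $\ep_j\to0$, let $V_j$ satisfy \eqref{V} with a common $C_1$, and let $V_j\to V$ locally in $C^\infty$. Let $E_j$ be an optimal heavy region in $\Omega_j:=\Omega_{\ep_j,V_j}$. Then, along a subsequence, \eqref{R0} holds and $s_j\to s$, where $(U,s)$ minimizes $\FF_V$ on $\OO\times\R$ for some $U\in\OO$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Fix $(U',s')\in\OO\times\R$. Cut $U'$ off at distance of order $\ep_j^{-1/4}$, which produces errors $o(\ep_j)$. Then transplant it, with its density, by the map $\Psi$ centred at $s'$. Since $\Psi$ preserves area, the density remains admissible, and \eqref{expansion} gives
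\begin{equation}\label{upper}
\Theta_j\le\Theta_S+\ep_j\FF_V(U',s')+o(\ep_j).
\end{equation}

\emph{Condition \eqref{gap}.} Let $b_0^4=(1+\sigma)/2$. Choose smooth functions $g_1,g_2$ of $b^2$, with $g_1^2+g_2^2=1$, supported in $\{b\ge b_0/2\}$ and $\{b\le b_0\}$ respectively. Their first two derivatives in $x$ are $O(\ep_j)$. So, for $w\in\HH(\Omega_j)$,
\[
\En(g_1w)+\En(g_2w)\le(1+C\ep_j)\En(w).
\]
On the support of $g_1$, the slope and the curvature of the boundary are $O(\ep_j)$. By \eqref{energy}, \eqref{norms} and the trace inequality, $\En(g_1w)\ge(1-C\ep_j)\|g_1w\|^2$. On the support of $g_2$, the Poincar\'e inequality in $y$ gives $\En(g_2w)\ge\frac{1+\sigma}2b_0^{-4}\|g_2w\|^2=\|g_2w\|^2$. Thus $\|w\|^2\le(1+C\ep_j)\En(w)$. Since $h\Theta_j\le a+o(1)$, \eqref{gap} follows.

\emph{Lower bound.} We apply Lemma \ref{conc}. The translates $\Omega_j-s_je_1$ contain a fixed disc, and $(b^2)'=O(\ep_j)$. So they converge to $S_\beta$ with $\beta^2=\lim(1-2\ep_jV_j(s_j))$. Hence $\beta=1$, which means that $\delta_j:=\ep_j(1+|s_j|)\to0$. Also \eqref{R0} holds, and $\hat u_j\to U\in\OO$.

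Cut $u_j$ off within $\{|x-s_j|\le\delta_j^{-1/4}\}$ and write the result as $w_j\circ\Psi_j$. By Lemma \ref{conc}(a), the truncation errors are $o(\delta_j)$, and the $w_j$ have uniformly exponentially small $H^2$ tails. The transplanted densities are admissible in $S$, so $\|\Delta w_j\|^2\ge\Theta_S-o(\delta_j)$. Therefore
\begin{equation}\label{lower}
\begin{aligned}
\Theta_j&=\|\Delta w_j\|^2+\ep_j\BB_{V_j(\cdot+s_j)}(w_j)+o(\delta_j)\\
&\ge\Theta_S+\ep_j\BB_{V_j(\cdot+s_j)}(w_j)+o(\delta_j).
\end{aligned}
\end{equation}
The term containing $\BB$ is $O(\delta_j)$. Hence $\|\Delta w_j\|^2\to\Theta_S=\|\Delta U\|^2$, and $w_j\to U$ strongly in $H^2(S)$.

Suppose that $|s_j|\to\infty$. Then $V_j(\cdot+s_j)/V_j(s_j)\to1$ locally in $C^2$, with at most linear growth. So \eqref{lower} gives $\Theta_j-\Theta_S\ge\ep_jV_j(s_j)(I(U)+o(1))$, which contradicts \eqref{upper}. We may thus assume $s_j\to s$. Then \eqref{upper} and \eqref{lower} give $\FF_V(U,s)\le\FF_V(U',s')$.
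\end{proof}

\section{Proofs of Theorems \ref{Main1}, \ref{Main2} and \ref{Main3}}\label{Sec4}

We will use the Poincar\'e--Miranda theorem \cite{Kulpa}: a continuous map $f$ from a cube in $\R^m$ to $\R^m$ has a zero if, for each $i$, $f_i\le0$ on the lower $i$-th face and $f_i\ge0$ on the upper $i$-th face.

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main1}]
By dilation invariance we may take $A$ as large as we wish. By \eqref{contrast} and \eqref{abound} we may then assume
\begin{equation}\label{sign}
\sqrt a<\frac{2-2\sigma}{3-2\sigma},\qquad\text{that is,}\qquad\sqrt a<2(1-\sigma)k^2.
\end{equation}

\emph{Step 1: one bend creates a well.} Let $V_0(x):=\frac14\log(1+e^{4x})$ and $\Phi:=\FF_{V_0}$. Note that $V_0(x)=x+V_0(-x)$, that $V_0''>0$, and that $(V_0+V_0'')e^{-2kx}$ is integrable. By \eqref{Hadamard} and \eqref{bdry} there is $C_0$ such that, for all $U\in\OO$,
\begin{equation}\label{Phi}
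|\Phi(U,s)|\le C_0e^{2ks}\ \ (s\le0),\qquad|\Phi(U,s)-I(U)s|\le C_0\ \ (s\ge0).
\end{equation}
By \eqref{tail}, $U_\nu\sim-c_Ue^{-kx}$ and $v_\nu\sim-\sqrt a\,c_Ue^{-kx}$ as $x\to+\infty$. Dominated convergence and two integrations by parts give
\[
\lim_{s\to-\infty}e^{-2ks}\Phi(U,s)=2\pi c_U^2\big[\sqrt a-2(1-\sigma)k^2\big]\int_\R V_0e^{-2kx}\,dx.
\]
This is negative by \eqref{sign}. Fix $(U_0,s_0)$ with $\Phi(U_0,s_0)=-m<0$. Note that $m\le C_0$.

\emph{Step 2: many wells.} Put $r_-:=I_-/(2C_0)$, $r_+:=3I_+/m$ and $\mathcal Q:=[r_-,r_+]^{N-1}$. For large $d$ and $r=(r_2,\dots,r_N)\in\mathcal Q$, define $\mu_1:=1$, $\mu_i:=d\,r_i\mu_{i-1}$ and
\[
V^r(x):=\sum_{i=1}^N\mu_i\big[V_0(x-id)+V_0(-x-id)\big].
\]
These functions are even and analytic. For fixed $d$ they satisfy \eqref{V} uniformly in $r$.

We claim that, if $d$ is large, every minimizer $(U,s)$ of $\FF_{V^r}$ satisfies $\big||s|-pd\big|\le d/4$ for some $p\in\{1,\dots,N\}$, and that
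\begin{equation}\label{faces}
p\ne i\ \text{ if }r_i=r_-,\qquad p\ne i-1\ \text{ if }r_i=r_+.
\end{equation}
By reflection it suffices to consider $s\ge0$. In the rest of this step, $o(1)$ refers to $d\to\infty$ and is uniform in $r$, $U$ and $s$. Since $\mu_i=O(d^{N})$, \eqref{Phi} gives
\begin{equation}\label{sum}
\FF_{V^r}(U,s)=\sum_{i:\ id\le s+d/4}\mu_i\Phi(U,s-id)+o(1).
\end{equation}
The terms with $s-id>d/4$ are positive. Evaluating at $(U_0,d+s_0)$ shows that the minimum is at most $-m+o(1)$. So at a minimizer $|s-pd|\le d/4$ for some $p$.

If $r_i=r_-$ and $|s-id|\le d/4$, then by \eqref{Phi} and \eqref{sum}
\[
\FF_{V^r}(U,s)\ge\mu_{i-1}\big(\tfrac34I_-d-C_0-C_0r_-d\big)+o(1)>0.
\]
Hence $p\ne i$. If $r_i=r_+$, we use that $\mu_l/\mu_{i-1}=O(1/d)$ for $l<i-1$, and obtain
\[
\FF_{V^r}(U_0,id+s_0)\le d\mu_{i-1}\big(I_+-mr_++o(1)\big)\le-I_+d\mu_{i-1}.
\]
On the other hand, $\FF_{V^r}\ge-C_0\mu_{i-1}+o(1)$ when $|s-(i-1)d|\le d/4$. Hence $p\ne i-1$, and the claim is proved.

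Fix such a $d$ with $d>12R_0$. The sets $J_p:=\{|x-pd|\le d/3\}$ are pairwise disjoint and lie in $\{x>0\}$. If $\ep$ is small, then for every $r\in\mathcal Q$ each optimal heavy region in $\Omega^r:=\Omega_{\ep,V^r}$ lies in $J_p$ or in $-J_p$, for some $p$ satisfying \eqref{faces}. Indeed, a sequence of exceptions with $\ep_j\to0$ and $r^{(j)}\to r$ would contradict Lemma \ref{select} and the claim, because the faces of $\mathcal Q$ are closed. Fix such an $\ep$. Then every $\Omega^r$ satisfies (ii) and has the required geometric properties.

\emph{Step 3: equal depths.} Let $\mathcal C_p$ be the set of those $r\in\mathcal Q$ for which some optimal heavy region in $\Omega^r$ lies in $J_p$. By reflection, the sets $\mathcal C_p$ cover $\mathcal Q$.

Each $\mathcal C_p$ is closed. Indeed, if $r^{(j)}\to r$, there are diffeomorphisms $\overline{\Omega^r}\to\overline{\Omega^{r^{(j)}}}$ converging to the identity in $C^2$. They change energies and masses by factors $1+o(1)$, and admissibility is restored by multiplying $\rho-h$ by such a factor. So $\Theta(\Omega^{r^{(j)}})\to\Theta(\Omega^r)$, and weak limits of the pulled back optimal pairs are optimal. The property that $\rho=h$ outside $J_p$ passes to the limit.

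By \eqref{faces}, $\mathcal C_i$ misses the face $\{r_i=r_-\}$, and $\mathcal C_{i-1}$ misses the face $\{r_i=r_+\}$. Let $\theta>0$ be smaller than all the corresponding distances, and put
\[
q_p(r):=(\theta-\operatorname{dist}(r,\mathcal C_p))_+,
\]
with $q_p=0$ if $\mathcal C_p$ is empty. For $i=2,\dots,N$, the function $q_i-q_{i-1}$ is nonpositive on $\{r_i=r_-\}$ and nonnegative on $\{r_i=r_+\}$. By the Poincar\'e--Miranda theorem, $q_1(r)=\dots=q_N(r)$ for some $r$. The sets $\mathcal C_p$ cover $\mathcal Q$, so the common value is $\theta$, and $r$ belongs to all of them. The $N$ corresponding optimal pairs and their mirror images prove (i) for $\Omega^r$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main2}]
After a dilation and a translation, the projection of $K$ on the $y$-axis is $(-\pi/2,\pi/2)$. Then $D:=K+(-\infty,0]e_1$ is a $C^{1,1}$ subdomain of $S$ which coincides with $S$ for $x<0$. The main point is that, although $D\subset S$,
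\begin{equation}\label{binding}
\Theta(D)<\Theta_S\qquad\text{if }a\le a_0(\sigma,K).
\end{equation}

Let $\zeta(x)$ be a cutoff equal to $1$ for $x\le-2$ and to $0$ for $x\ge-1$. For $a\in[0,1)$ put $\phi_a:=e^{-kx}\cos y$, where $k^2=1-\sqrt a$. Then $(\Delta\phi_a)^2=a\phi_a^2$. For $\psi\in\HH(D)$ with bounded support define
\[
\mathcal R_a(\psi):=\int_D\big[(\Delta(\zeta\phi_a+\psi))^2-a(\zeta\phi_a+\psi)^2\big]-(1-\sigma)\int_{\partial D}\kappa\psi_\nu^2.
\]
The integrand vanishes far to the left, so $\mathcal R_a(\psi)$ is continuous in $a$. Since $\Delta(\zeta\phi_0)$ has bounded support, $\mathcal R_0$ extends continuously to $\HH(D)$.

Let $\psi_0:=G_D\Delta(\zeta\phi_0)$. The function $W:=\zeta\phi_0+\psi_0$ is harmonic, nonzero, and vanishes on $\partial D$. Moreover $W\ge\psi_0$, and $\psi_0\to0$ at infinity. By the maximum principle $W>0$, and by Hopf's lemma $\partial_\nu\psi_0=W_\nu<0$ on $\partial D\cap\{x\ge0\}$. As $\int_{\partial D}\kappa=\pi$, we get
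\[
\mathcal R_0(\psi_0)=-(1-\sigma)\int_{\partial D}\kappa W_\nu^2<0.
\]
By approximation and continuity, there are $\psi$ supported in some $\{x>-T\}$, $T>2$, and $a_0\in(0,\frac{1+\sigma}2)$ such that $\mathcal R_a(\psi)<0$ for $a\le a_0$. Both depend only on $\sigma$ and $K$. By \eqref{abound}, $a\le a_0$ whenever $H/h\ge\gamma(\sigma,K,A)$.

Take $U\in\OO$, with density $\rho$. Put $U_s:=c_U^{-1}e^{ks}U(x+s,y)$, $\rho_s:=\rho(x+s,y)$ and $w_s:=\zeta U_s+\psi$. From $\En(w_s)-\Theta_S\int_D\rho_sw_s^2$ subtract
\[
\int_S\big[(\Delta U_s)^2-\Theta_S\rho_sU_s^2\big]=0.
\]
In view of \eqref{energy}, the contributions of $\{x<-T\}$ cancel. On $S\cap\{x>-T\}$ we have $\Theta_S\rho_s=a$ for large $s$, and $U_s\to\phi_a$ in $H^2$ by \eqref{tail}. Hence
\[
\lim_{s\to\infty}\Big(\En(w_s)-\Theta_S\int_D\rho_sw_s^2\Big)=\mathcal R_a(\psi)<0,
\]
which proves \eqref{binding}.

Truncation gives $\limsup_{L\to\infty}\Theta(\Omega_L)\le\Theta(D)<\Theta_S$. Condition \eqref{gap} follows from \eqref{norms} and $a_0<\frac{1+\sigma}2$. If the theorem were false, there would be $L_j\to\infty$ and optimal heavy regions contained neither in $\{x>L_j-j\}$ nor in $\{x<j-L_j\}$. By Lemma \ref{conc}(a), $L_j-|s_j|\to\infty$ along a subsequence. Then $\Theta(\Omega_{L_j})\to\Theta_S$ by Lemma \ref{conc}(b), a contradiction.
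\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main3}]
\emph{Step 1: a trapped mode.} The spectrum of the homogeneous hinged strip $\{|y|<1\}$ starts at $\lambda_*:=\pi^4/16$. We show that $D:=B_1+(-\infty,0]e_1$ carries a function with a smaller Rayleigh quotient.

Put $\alpha:=32/\pi^3$ and $p(y):=1-y^2-\alpha\cos\frac{\pi y}2$. Both $p$ and $p''$ are orthogonal to $\cos\frac{\pi y}2$ in $L^2(-1,1)$, and
\begin{gather*}
\|p\|^2=\tfrac{16}{15}-\tfrac{1024}{\pi^6}<0.0016,\qquad\|p'\|^2=\tfrac83-\tfrac{256}{\pi^4}<0.039,\\
\|p''\|^2=8-\tfrac{64}{\pi^2}<1.52.
\end{gather*}
On $(-\infty,0)$ let $f(x):=(1-5x)e^{5x}$. Then $f(0)=1$, $f'(0)=0$, $\|f\|^2=\frac14$, $\|f'\|^2=\frac54$ and $\|f''\|^2=\frac{125}4$. Take $g\in C_c^\infty(\R)$ equal to $1$ near $0$, and set
\[
w:=\begin{cases}1-x^2-y^2&\text{if }x\ge0,\\ \alpha\,g(x/\ell)\cos\frac{\pi y}2+f(x)p(y)&\text{if }x<0.\end{cases}
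\]
This function is $C^1$ across $\{x=0\}$ and belongs to $\HH(D)$.

We compute $\En(w)-\lambda_*\|w\|^2$ from \eqref{energy}. The half-disc contributes $8\pi-4\pi(1-\sigma)-\lambda_*\pi/6$. For $x<0$ the two summands decouple. The first contributes $O(1/\ell)$, and the second at most
\[
\|f''\|^2\|p\|^2+2\|f'\|^2\|p'\|^2+\|f\|^2\|p''\|^2<0.53.
\]
For $\sigma\le-4/5$ and large $\ell$, the total is at most $\frac{4\pi}5-\frac{\pi^5}{96}+0.53+O(1/\ell)<0$.

\emph{Step 2: the homogeneous stadium.} Let $\lambda_L:=\min\En(w)/\|w\|^2$ on $\HH(\Omega_L)$. By Step 1, $\lambda_L\le\lambda_*-c$ for large $L$. As in Lemma \ref{pos}, every minimizer is, up to sign, positive and superharmonic, with null level sets. So the positive minimizer $\phi_L$ with $\|\phi_L\|=1$ is unique, and it is even in $x$.

If $w$ is supported in $\{|x|\le L\}$, then $\En(w)=\|\Delta w\|^2\ge\lambda_*\|w\|^2$. Hence $\En(w)-\lambda_L\|w\|^2\ge c\|w\|^2_{H^2}$. By the localization estimate \eqref{loc}, the function $T(r):=\|\phi_L\|^2_{H^2(\{|x|<L-r\})}$ satisfies \eqref{hole} for $0\le r\le L-2$. So it decays exponentially. Consequently $\phi_L\to0$ uniformly on $\{x=0\}$. Also, half of $\int\phi_L^2$ comes from a set of bounded area, so $\max\phi_L\ge c$. By Lemma \ref{spread}, applied along arbitrary sequences, for every large $L$ there is $t_0>0$ such that
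\[
|\{\phi_L\ge t_0\}|\ge2A,\qquad\phi_L<t_0/2\ \text{ on }\{x=0\}.
\]

\emph{Step 3: low contrast.} Fix such an $L$. Consider any sequence of optimal pairs with $H/h\to1$, normalized now by $\|u\|=1$. It is a minimizing sequence for $\lambda_L$, so $u\to\phi_L$ uniformly. Hence eventually $t\ge3t_0/4$, and $E$ misses $\{x=0\}$.

Suppose that $E$ missed one half of $\Omega_L$ along a subsequence. Since $\phi_L$ is even, we would have $t\to\max\phi_L$. Then $\phi_L=\max\phi_L$ on a set of measure at least $A$, which is impossible. So $E$ eventually meets both halves and is disconnected.
\end{proof}

\section{Navier conditions and polygons}\label{Sec5}

Polarization never differentiates the density, so the discontinuity of $\rho$ causes no difficulty. The comparison in Step 1 below is a special case of those in \cite{BS}, and we include its short proof.

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main4}]
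In both cases $\En(w)=\|\Delta w\|^2$. With $v:=-\Delta u$, the equation reads $u=G_\Omega v$, $v=\Theta G_\Omega(\rho u)$. By the usual bootstrap, $u$ and $v$ are continuous on $\overline\Omega$. We extend all functions by zero.

Fix $\lambda>0$ such that $\Sigma:=\Omega\cap\{x_1>\lambda\}$ is nonempty. Let $\varphi$ be the reflection in $T:=\{x_1=\lambda\}$, and write $\tilde f:=f\circ\varphi$. By hypothesis,
\[
\Sigma':=\varphi(\Sigma)\subset\Omega^-:=\Omega\cap\{x_1<\lambda\}.
\]
Let $f^\#$ equal $\max\{f,\tilde f\}$ on $\Sigma'$, $\min\{f,\tilde f\}$ on $\Sigma$, and $f$ elsewhere. Put $U:=G_\Omega v^\#$ and $z:=U-u^\#$.

\emph{Step 1: $z\ge0$ in $\Omega^-$, and $z+\tilde z\ge0$ in $\Sigma'$.} We have $-\Delta u^\#\le v^\#$ in $\Omega^-$. Indeed, in $\Sigma'$ the function $u^\#$ is the maximum of two subsolutions. At any other point of $\Omega^-$ we have $\tilde u=0<u$, so $u^\#=u$ nearby. Thus $z$ is superharmonic in $\Omega^-$. The function $Z:=z+\tilde z=U+\tilde U-u-\tilde u$ is harmonic in $D:=\Omega\cap\varphi(\Omega)$ and invariant under $\varphi$.

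Let $m_1:=\min_{\overline{\Omega^-}}z$ and $m_2:=\min_{\overline D}Z$. Since $z=0$ on $\partial\Omega$ and $z=Z/2$ on $T\cap\Omega$, we have $m_1\ge\min\{0,m_2/2\}$. Since $Z=z$ on $\partial D\cap\{x_1\le\lambda\}$, we have $m_2\ge m_1$. Hence $m_1,m_2\ge0$.

\emph{Step 2: $z=0$.} The density $\rho^\#=h+(H-h)\chi_{\{u^\#>t\}}$ is admissible, and $\int\rho^\#(u^\#)^2=\int\rho u^2$. The function $f:=\rho^\#u^\#$ satisfies $f\ge\tilde f\ge0$ in $\Sigma'$. By Step 1,
\[
\int_\Omega fz=\int_{\Sigma'}\big[(f-\tilde f)z+\tilde fZ\big]+\int_{\Omega^-\setminus\Sigma'}fz\ge0.
\]
Therefore $\int\rho^\#U^2\ge\int\rho u^2+\int\rho^\#z^2$. As $\|\Delta U\|=\|\Delta u\|$, optimality forces $z=0$.

\emph{Step 3: conclusion.} In $\Sigma'$ we now have $|u-\tilde u|=U-\tilde U$, which is superharmonic. Start from any point of $\Sigma'$ and move in the direction $-e_1$ until $\partial\Sigma'$ is reached. Because $\lambda>0$, the endpoint lies in $\Omega$, and there $u>0=\tilde u$. So $u-\tilde u$ is positive somewhere in each component of $\Sigma'$. By the strong maximum principle, $|u-\tilde u|$ does not vanish in $\Sigma'$. Hence $u-\tilde u$ is positive and superharmonic there, and Hopf's lemma gives $\partial_1u<0$ on $T\cap\Omega$.

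Letting $\lambda\to0$ gives $u(x_1,x')\le u(-x_1,x')$ for $x_1>0$. The reflected pair is also optimal, so equality holds. By \eqref{rho}, $\rho$ is even as well.
\end{proof}

\end{document}
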